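\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\Ev}{\mathsf E_v}
\newcommand{\V}{\mathsf V}
\newcommand{\tN}{\widetilde N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HM}{\mathbf{(H_M)}}
\newcommand{\HZ}{\mathbf{(H_Z)}}
\newcommand{\HP}{\mathbf{(H_\Phi)}}

\title{A characterization of the generalized Mehler semigroups\\ that admit a Hunt process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\paragraph{Abstract.}
We determine which generalized Mehler semigroups on a Hilbert space $H$ are transition functions of c\`adl\`ag processes in $H$. No hypothesis is made on the underlying $C_0$-semigroup or on the noise. We first prove that the Hunt property in the norm topology is equivalent to weak right continuity of the paths, to their local boundedness, and to the existence of a Lyapunov function with bounded sublevel sets. We then show that it is equivalent to three deterministic conditions on the characteristics: the jumps belong to $H$; a logarithmic integral is bounded; and an explicit functional of finite sets of jumps is bounded away from a family of clusters of finite measure. The third condition cannot be replaced by tail estimates. We construct two semigroups with the same drift, only one of which admits a Hunt process, whose jump measures agree up to a factor $1+\varepsilon$ outside every symmetric slab and every centered ball. Exact thresholds are derived for two stochastic heat equations.

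\medskip\noindent
{\bf Mathematics Subject Classification (2020):} 60H15, 60J25, 60J35, 60J40, 60G17, 60E07, 47D06.

\section{Introduction}

Let $H$ be a real separable Hilbert space, $(T_t)_{t\ge0}$ a $C_0$-semigroup on $H$ with generator $A$, and $(\mu_t)_{t\ge 0}$ probability measures on $H$ such that
\begin{equation}\label{eq:skew}
\lim_{t\to0}\mu_t=\mu_0=\delta_0\ \text{ weakly},\qquad \mu_{t+s}=(\mu_t\circ T_s^{-1})*\mu_s,\quad s,t\ge0 .
\end{equation}
The corresponding \emph{generalized Mehler semigroup} \cite{BRS,FR} is
\[
P_tf(x)=\int_Hf(T_tx+y)\,\mu_t(dy).
\]
The main example is the transition function of $dX=AX\,dt+dL$, where $L$ is a L\'evy noise that may live only on a larger space. The \emph{c\`adl\`ag problem} asks when $(P_t)$ can be realized by a process with c\`adl\`ag paths in $H$ itself. It was stated as open in \cite{Br}, discussed in \cite{PZ,Ap}, and it motivates the recent work of Beznea, C\^{\i}mpean and R\"ockner \cite{BCR}. The known results are of three kinds.
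\begin{enumerate}[(i)]
\item \emph{Gaussian noise.} Continuity may fail even for diagonal equations \cite{IMMTZ}. A necessary and sufficient entropy condition follows from Fernique's theorem on stationary Gaussian processes with values in a Banach space \cite{Fe}.
\item \emph{Diagonal jump noise.} If $L$ has independent coordinates which are multiples of one L\'evy process, the coefficients must tend to zero \cite{Br}. For stable coordinates, $L$ must take values in $H$ \cite{LZ}. The regularity of one-dimensional projections is studied in \cite{BT}.
\item \emph{Sufficient conditions.} It is enough that $L$ takes values in $H$ and $(T_t)$ is contractive \cite{Ko}. Moment conditions for rougher noises are given in \cite{PZ}. In \cite{BCR} a Hunt process is obtained from a Lyapunov function, which is constructed when $A$ is bounded, or when $A^*$ has an eigenbasis and certain spectral and moment bounds hold.
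\end{enumerate}
General $C_0$-semigroups bring difficulties of their own: Veraar and van Winden \cite{VW} have shown that for them the maximal inequality for stochastic convolutions fails.

\emph{In this paper we give a necessary and sufficient condition which applies to every $C_0$-semigroup and to every family $(\mu_t)$ satisfying \eqref{eq:skew}.}

The answer has two parts. Theorem \ref{thm:bounded} shows that bounded paths already force the Hunt property in the norm topology. In particular, for generalized Mehler semigroups the Lyapunov method of \cite{BCR} needs no auxiliary hypothesis, and it applies whenever a Hunt process exists. The main result, Theorem \ref{thm:main}, states that a Hunt process exists if and only if the following hold.
\begin{itemize}
\item[$\HM$] The noise jumps within $H$, and jumps of norm larger than any given $\varepsilon>0$ occur at a finite rate.
\item[$\HZ$] The integral $\int_1^\infty r^{-2}\log(1/Z(r\xi))\,dr$ is bounded for $\|\xi\|\le1$, where $Z$ is an explicit function of the Gaussian covariances and the L\'evy measures of $(\mu_t)$.
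\item[$\HP$] An explicit functional of finite sets of jumps is bounded on the sets which avoid some family of clusters of finite measure.
\end{itemize}
All three conditions are deterministic. The last one is not a single integral test: it asks for the existence of a family of clusters, much as Gaussian criteria ask for the existence of a majorizing measure. Theorem \ref{thm:nogo} shows that no test based on the order of magnitude of the tails of $\la z,\xi\ra$ and $\|T_tz\|$ under the jump measure can take its place.

The proof is guided by the general theory of infinitely divisible processes. Talagrand conjectured, and Bednorz and Martynek proved, that a bounded process of this kind splits into a part controlled by chaining and a part bounded without cancellation \cite{Ta,BM}. We do not use that theorem. Instead we write such a splitting down explicitly. Its two main inputs are the Poisson--Jensen inequality for the Fourier transform of the occupation measure, which gives the necessity of $\HZ$, and a Gaussian measure built from $\mu_1$, which reduces the entropy condition to one direction $\xi$ at a time. The chaining is done with relative entropy, as in \cite{AB}; see also \cite{LZa} for Bernoulli processes. The part without cancellation is treated by the minimal fragment method of Park and Pham \cite{PP}, in the form given by Bednorz, Martynek and Meller \cite{BMM}. Lemma \ref{lem:cover} is a version of their theorem for Poisson samples, and we include a short proof. The counterexample uses a conditional basis, a device from \cite{BC} which is also used in \cite{VW}.

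Section \ref{S:bounded} deals with bounded paths and Lyapunov functions. Section \ref{S:main} states and proves the characterization. Section \ref{S:appl} contains a simplified criterion for noises of finite variation type, the counterexample, and applications to heat equations.

\section{Bounded paths, Lyapunov functions and Hunt processes}\label{S:bounded}

We set $T_t=0$ for $t<0$ and denote by $\D$ the nonnegative dyadic rationals. A \emph{Mehler process} is a Markov process $X$ with transition function $(P_t)$ and $X(0)=0$. The process started at $x$ is $T_tx+X(t)$. For $s\le t$ put
\[
X(s,t):=X(t)-T_{t-s}X(s).
\]
Then $X(s,s+\cdot)$ is a Mehler process independent of $(X(r))_{r\le s}$. The identity $X(t)-X(s)=(T_{t-a}-T_{s-a})X(a)+X(a,t)-X(a,s)$, with $a\le s\wedge t$ close to $t$, shows that $X$ is continuous in probability. We say that $X$ is \emph{bounded} if $\sup_{t\in\D\cap[0,1]}\|X(t)\|<\infty$ a.s.

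We say that $(P_t)$ is \emph{Hunt} if it is the transition function of a Hunt process on $H$ with the norm topology, that is, of a right process which is c\`adl\`ag and quasi-left continuous. A \emph{Lyapunov function} is a Borel function $V:H\to[0,\infty]$, not identically infinite, with bounded sublevel sets, such that for some $\alpha\geq0$ we have $e^{-\alpha t}P_tV\uparrow V$ as $t\downarrow0$. This covers the norm-like weakly compact Lyapunov functions of \cite{BCR}.

\begin{thm}\label{thm:bounded}
For every generalized Mehler semigroup the following are equivalent.
\begin{enumerate}[(i)]
\item $(P_t)$ is Hunt.
\item There is a Mehler process whose paths are right continuous in the weak topology.
\item The Mehler process is bounded.
\item There is a Lyapunov function.
\end{enumerate}
In this case there is a finite and Lipschitz Lyapunov function.
\end{thm}

\begin{proof}
Clearly (i) implies (ii) and (iii). If $V$ is as in (iv) and $V(x)<\infty$, then $e^{-\alpha t}V(T_tx+X(t))$ is a nonnegative supermartingale, which gives (iii). Both (ii), by the uniform boundedness principle, and (iii), by the Markov property, imply that almost surely
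\begin{equation}\label{eq:B}
\text{for every }t\ge0\text{ there is }\delta>0\text{ such that }X\text{ is bounded on }\D\cap(t,t+\delta).
\end{equation}
In Steps I--III we derive (i) from \eqref{eq:B}. There $X$ is evaluated only at dyadic times.

\medskip
{\bf Step I:} \emph{$X(t)\to0$ a.s.\ as $t\downarrow0$.}
The $\sigma$-algebras $\sigma(X(2^{-n-1},t):2^{-n-1}\le t\le2^{-n})$ are independent, and $X(2^{-n},t)\to X(t)$ in probability. By Kolmogorov's zero-one law, $\ell:=\limsup_{t\downarrow0}\|X(t)\|$ is a.s.\ constant. It is finite by \eqref{eq:B}.

For $\delta>0$ and $\xi\in H$, the real process $\la X(t),T^*_{\delta-t}\xi\ra$, $t\le\delta$, has independent increments and is continuous in probability. Hence it tends to $0$ a.s.\ as $t\downarrow0$. Since $(T_t^*)$ is strongly continuous and $X$ is bounded near $0$, also $\la X(t),T_\delta^*\xi\ra\to0$. A countable set of vectors $T_\delta^*\xi$ is dense in $H$, so a.s.\ $X(t)\to0$ weakly.

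Apply this to $X(s,s+\cdot)$. Since $T_{t-s}X(s)\to X(s)$ in norm, we get that almost surely
\[
\limsup_{t\downarrow s}\|X(t)\|^2=\|X(s)\|^2+\ell^2\qquad\text{for all }s\in\D .
\]
On an open interval where $X$ is bounded this gives $\sup\|X\|^2\ge\sup\|X\|^2+\ell^2$. Thus $\ell=0$.

\medskip
{\bf Step II:} \emph{large increments do not accumulate.}
Call $[s,t]$ an $\varepsilon$-interval if $\|X(s,t)\|>\varepsilon$. By Step I there is a dyadic $h>0$ such that $[0,h]$ contains an $\varepsilon$-interval with probability $p<1$. On the grid $2^{-n}\mathbb Z$ let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first $t$ such that $[\sigma_k,t]$ contains an $\varepsilon$-interval with endpoints in the grid. The Markov property gives $\Pp(\sigma_k\le h)\le p^k$, uniformly in $n$. Therefore a.s.\ the number of non-overlapping $\varepsilon$-intervals in $[0,h]$ is bounded, and the same holds in each $[jh,(j+1)h]$. Consequently, a.s., for all $t$ and $\varepsilon$ there is $\delta>0$ such that neither $(t-\delta,t)$ nor $(t,t+\delta)$ contains an $\varepsilon$-interval.

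\medskip
{\bf Step III:} \emph{$(P_t)$ is Hunt.}
For $t-\delta<r<u<t$ we have $\|X(u)-T_{u-r}X(r)\|\le\varepsilon$. Fixing $r$, we see that the oscillation of $X$ to the left of $t$ is at most $2\varepsilon$. So left limits exist. By \eqref{eq:B} there are $r_n\downarrow t$ such that $X(r_n)$ converges weakly to some $y$. Then $T_{u-r_n}X(r_n)\to T_{u-t}y$ weakly, so $\|X(u)-T_{u-t}y\|\le\varepsilon$ for $t<u<t+\delta$. Hence $X(u)\to y$ in norm as $u\downarrow t$.

The right limits form a c\`adl\`ag modification of $X$, and $T_tx+X(t)$ defines a c\`adl\`ag Markov family. Since $P_tC_b(H)\subset C_b(H)$, the standard argument for Feller semigroups shows that this family is strong Markov and quasi-left continuous; see \cite[I.8--I.9]{BG} and \cite[Section 2]{BCR}.

\medskip
{\bf Step IV:} \emph{(i) implies (iv).}
Let $X$ be c\`adl\`ag. Choose a concave, increasing, unbounded, $1$-Lipschitz function $\phi$ with $\phi(0)=0$ and $\E\phi(\sup_{t\le1}\|X(t)\|)<\infty$. Let $\|T_t\|\le C_0e^{\omega t}$ with $\omega\ge0$, fix $\alpha>\omega$, and set
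\[
V(x):=\E\sup_{t\ge0}e^{-\alpha t}\phi(\|T_tx+X(t)\|).
\]
On $[0,n]$ we have $\|X\|\le C_0e^{\omega n}\sum_{i<n}\sup_{t\le1}\|X(i,i+t)\|$, so $V(0)<\infty$ by the subadditivity of $\phi$. Moreover $V$ is $C_0$-Lipschitz and $V(x)\ge\phi(\|x\|)$. By the Markov property, $e^{-\alpha s}P_sV(x)$ is given by the same formula with the supremum taken over $t\ge s$. It increases to $V(x)$ as $s\downarrow0$.
\end{proof}

The measures $\mu_t$ are infinitely divisible \cite{SS}. Let $R_t$ be the Gaussian covariance of $\mu_t$ and $M_t$ its L\'evy measure. By \eqref{eq:skew}, $R_{t+s}=T_sR_tT_s^*+R_s$ and $M_{t+s}=M_t\circ T_s^{-1}+M_s$ on $H\setminus\{0\}$. In particular both increase with $t$. The first condition is the following.

\medskip\noindent
$\HM$. There is a measure $M$ on $H\setminus\{0\}$, finite outside every neighbourhood of $0$, such that
\[
M_t=\int_0^tM\circ T_s^{-1}\,ds\quad\text{on }H\setminus\{0\},\qquad t>0.
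\]
We call $M$ the \emph{jump measure}. It is unique, since $\int\phi\,dM=\lim_{t\to0}t^{-1}\int\phi\,dM_t$ for bounded continuous $\phi$ vanishing near $0$.

\begin{prop}\label{prop:M}
If $(P_t)$ is Hunt, then $\HM$ holds.
\end{prop}

\begin{proof}
Let $X$ be c\`adl\`ag. Its jumps after time $s$ are those of $X(s,\cdot)$. So the point process of jumps has stationary independent increments in time. As in the L\'evy--It\^o decomposition, it is Poisson with intensity $ds\,M(dz)$, where $M$ is finite outside every neighbourhood of $0$.

Fix $t$ and put $t_i=it/n$ and $Y_{ni}=T_{t-t_i}X(t_{i-1},t_i)$, $1\le i\le n$. This is an infinitesimal array with independent entries in each row and row sums $X(t)$. Let $\phi\ge0$ be bounded, continuous and zero near $0$. By the convergence theorem for such arrays \cite[Chapter 3]{AG}, $\sum_i\E(1-e^{-\phi(Y_{ni})})\to\int(1-e^{-\phi})\,dM_t$.

The path has relatively compact range on $[0,t]$, so $(T_{t/n}-I)X(s)\to0$ uniformly in $s\le t$. Hence $\sum_i\phi(Y_{ni})\to\sum_{s\le t}\phi(T_{t-s}\Delta X(s))$ a.s. Computing $\lim_n\E\exp(-\sum_i\phi(Y_{ni}))$ in these two ways gives
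\[
\int(1-e^{-\phi})\,dM_t=\int_0^t\!\int(1-e^{-\phi(T_sz)})\,M(dz)\,ds.\qedhere
\]
\end{proof}

\section{The characterization}\label{S:main}

Let $\chi(y):=1\wedge y^2$. We often use that $\chi(y+y')\le2\chi(y)+2\chi(y')$. For $\eta\in H$ and $0\le u\le1$ define
\begin{gather*}
\psi_t(\eta):=\la R_t\eta,\eta\ra+\int\chi(\la x,\eta\ra)\,M_t(dx),\qquad d(u,\eta):=\psi_u(\eta)+\psi_1(T_u^*\eta-\eta),\\
Z(\eta):=\int_0^1e^{-d(u,\eta)}du,\qquad \pi_\eta(du):=Z(\eta)^{-1}e^{-d(u,\eta)}\,du\quad\text{on }[0,1].
\end{gather*}
The quantity $d(u,\eta)$ measures the size of $\la X(t+u)-X(t),\eta\ra$. So the probability $\pi_{r\xi}$ favours the time shifts which typically change $\la X,\xi\ra$ by at most about $1/r$.

\medskip\noindent
$\HZ$. $\displaystyle\qquad\sup_{\|\xi\|\le1}\int_1^\infty\log\frac1{Z(r\xi)}\,\frac{dr}{r^2}<\infty.$

\medskip
Next, let $Q$ be the nonnegative trace class operator given by
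\[
\la Q\xi,\xi\ra=\la R_1\xi,\xi\ra+\int_{\|x\|\le1}\la x,\xi\ra^2M_1(dx).
\]
Put $\Pi_0=0$, and for $k\ge1$ let $\Pi_k$ be the spectral projection of $Q$ for $(2^{-k},\infty)$. For a jump $z$ of age $r$ set
\begin{equation}\label{eq:g}
g_\xi(r,z):=\sum_{k\ge0}2^{-k}\int_0^1\chi\big(2^k\la T_rz-\Pi_kT_{r-u}z,\xi\ra\big)\,\pi_{2^k\xi}(du)\in[0,2].
\end{equation}
It measures the part of the response $\la T_rz,\xi\ra$ which does not survive these time shifts and projections. It vanishes for $r<0$.

Under $\HM$ let $S:=(0,1]\times(H\setminus\{0\})$ and $\Lambda(ds,dz):=ds\,M(dz)$. For $\gamma\subset S$ put
\[
\Phi(\gamma):=\sup_{0\le t\le1,\ \|\xi\|\le1}\ \sum_{(s,z)\in\gamma}g_\xi(t-s,z).
\]
A measurable family $\mathcal C$ of nonempty finite subsets of $S$ is called \emph{rare} if
\[
\Lambda^\Gamma(\mathcal C):=\sum_{n\ge1}\frac1{n!}\,\Lambda^{\otimes n}\big\{(x_1,\dots,x_n):\{x_1,\dots,x_n\}\in\mathcal C\big\}<\infty .
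\]
A functional is \emph{bounded off} $\mathcal C$ if it is bounded on the collection of all finite sets $\gamma\subset S$ which contain no member of $\mathcal C$.

\medskip\noindent
$\HP$. $\Phi$ is bounded off some rare family.

\begin{thm}[Characterization]\label{thm:main}
A generalized Mehler semigroup on $H$ is Hunt if and only if $\HM$, $\HZ$ and $\HP$ hold. These conditions therefore also characterize properties (ii)--(iv) of Theorem \ref{thm:bounded}.
\end{thm}

\begin{rem}
If $M=0$, only $\HZ$ remains, and we recover the Hilbert space case of Fernique's criterion. The function $r\mapsto Z(r\xi)$ is nonincreasing, so $\HZ$ is equivalent to $\sup_{\|\xi\|\le 1}\sum_{k\ge0}2^{-k}\log(1/Z(2^k\xi))<\infty$.
\end{rem}

By Proposition \ref{prop:M} we may assume $\HM$ for the rest of this section. The letter $C$ denotes finite constants that depend only on $(T_t)$ and $(\mu_t)$.

\paragraph{Reduction to two processes.}
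Let $N$ be a Poisson measure with intensity $ds\,M(dz)$, identified with its set of atoms, and let $\tN$ be its compensated version. Put $\rho:=(\sup_{t\le1}\|T_t\|)^{-1}$ and
\[
Y(t):=\int_{\|z\|\le\rho}T_{t-s}z\,\tN(ds,dz),\qquad J(t):=\int_{\|z\|>\rho}T_{t-s}z\,N(ds,dz).
\]
The first integral exists in $L^2$ because $M_t$ is a L\'evy measure. The Gaussian laws $\mathcal N(0,R_t)$ are symmetric convolution factors of $\mu_t$, so they tend to $\delta_0$ as $t\to0$ and satisfy \eqref{eq:skew}. Let $G$ be a measurable version of their Mehler process, independent of $N$.

The law of $G(t)+Y(t)+J(t)$ has characteristics $R_t$ and $M_t$. Hence $X$ has the law of $b+G+Y+J$, where $b$ is a deterministic Mehler process and is therefore continuous. The process $J$ is c\`adl\`ag and $G$ is symmetric. By Theorem \ref{thm:bounded},
\begin{equation}\label{eq:red}
(P_t)\text{ is Hunt}\iff G\text{ and }Y\text{ are both bounded.}
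\end{equation}

For $v=(t,\xi)\in[-1,1]\times H$ put
\[
f_v(s,z):=\la T_{t-s}z,\xi\ra,\qquad g_v(s,z):=g_\xi(t-s,z),\qquad G_v:=\la G(t\vee0),\xi\ra .
\]
Let $\V$ be the product of $\D\cap[0,1]$ with a countable dense subset of the unit ball. Both $f_v$ and $g_v$ are right continuous in $t$ and continuous in $\xi$, so all suprema can be taken over $v\in\V$. We write $N(h),\tN(h),\Lambda(h)$ for integrals over $S_0:=\{(s,z)\in S:\|z\|\le\rho\}$. For $v\in\V$ we have $|f_v|\le1$ on $S_0$ and $\la Y(t),\xi\ra=\tN(f_v)$.

Two standard facts will be used. Let $(h_v)$ be a countable, uniformly bounded family of functions for which the integrals below are defined.
\begin{enumerate}
\item[(F1)] If $\sup_v|\tN(h_v)|$ or $\sup_vN(|h_v|)$ is a.s.\ finite, then it is integrable. This is a consequence of the Hoffmann-J\o rgensen inequality; see \cite[Section 2]{RS}.
\item[(F2)] $\E\sup_vN(|h_v|)\le\sup_v\Lambda(|h_v|)+4\,\E\sup_v|\tN(h_v)|$.
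\end{enumerate}
Fact (F2) is the Gin\'e--Zinn inequality. To see it, take an independent copy $N'$ of $N$. Given $N+N'$, the signs of the atoms of $N-N'$ are independent and symmetric. So the contraction inequality \cite[Theorem 4.12]{LT} gives
\[
\E\sup_v|\tN(|h_v|)|\le\E\sup_v|(N-N')(|h_v|)|\le2\E\sup_v|(N-N')(h_v)|\le4\E\sup_v|\tN(h_v)|.
\]

\paragraph{The logarithmic integral.}

\begin{prop}\label{prop:Z}
If $(P_t)$ is Hunt, then $\HZ$ holds.
\end{prop}

\begin{proof}
Attach independent multipliers $U$, uniform on $[0,1]$, to the atoms of $N$ and $N'$, and put
\[
W(t):=G(t)+\int_{\|z\|\le\rho}U\,T_{t-s}z\,(N-N')(ds,dz).
\]
By \eqref{eq:red} and (F1), $\E\sup_v|\tN(f_v)|<\infty$. The contraction principle, applied first to the jumps with $\|z\|>1/n$, then shows that $W$ is bounded. It is the Mehler process of its own one-time laws, so by Theorem \ref{thm:bounded} we may take it c\`adl\`ag.

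We have $\E(1-\cos Uy)=1-y^{-1}\sin y\ge\chi(y)/7$, and the jumps with $\|z\|>\rho$ contribute at most $2M(\|z\|>\rho)$ to $d$. Since $W(s+u)-W(s)=W(s,s+u)+(T_u-I)W(s)$, it follows that
\[
0\le\E e^{i\la W(s+u)-W(s),\eta\ra}\le Ce^{-d(u,\eta)/4},\qquad s\ge1,\ 0\le u\le1 .
\]
Fix $\|\xi\|\le1$ and let $F(w):=\int_1^2e^{iw\la W(t),\xi\ra}dt$, $w\in\mathbb C$. For real $r$, Jensen's inequality gives
\begin{equation}\label{eq:F}
\E|F(r)|^2\le C\int_0^1e^{-d(u,r\xi)/4}du\le CZ(r\xi)^{1/4}.
\end{equation}

Choose $K$ such that $\Omega_0:=\{\sup_{t\le2}\|W(t)\|\le K\}$ has probability at least $1/2$. On $\Omega_0$ the entire function $e^{iKw}F(w)$ is bounded by $1$ in the upper half-plane, and its value at $w=i$ is at least $e^{-2K}$. By the Poisson--Jensen inequality,
\[
\int_{\mathbb R}\log|F(r)|\,\frac{dr}{\pi(1+r^2)}\ge-2K\qquad\text{on }\Omega_0 .
\]
By \eqref{eq:F} and concavity, $\E[\log|F(r)|^2\mid\Omega_0]\le\log(2C)+\frac14\log Z(r\xi)$. Integrating in $r$ gives $\HZ$, because $K$ does not depend on $\xi$.
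\end{proof}

\paragraph{The explicit splitting.}
Let $\tau(y):=\max(-1,\min(y,1))$, so that $\tau^2=\chi$.

\begin{lem}\label{lem:clip}
Let $y_0=0,y_1,y_2,\dots$ be independent real random variables. Put $h_k:=\tau(2^k(y_k-y_{k-1})/3)$ and
\[
p:=3\sum_{k\ge1}2^{-k}\mathsf Eh_k,\qquad \beta:=\sum_{k\ge1}2^{-k}\mathsf Eh_k^2,\qquad D(c):=\sum_{k\ge0}2^{-k}\mathsf E\chi(2^k(c-y_k)).
\]
For $|c|\le3$, and with an absolute constant $C$,
\[
\beta\le6D(c),\qquad|c-p|\le8D(c),\qquad D(c)\le C(|c-p|+\beta).
\]
\end{lem}

\begin{proof}
Let $\hat p,\hat\beta,\hat D(c)$ be the same sums without expectations. The first inequality follows from $h_k^2\le2\chi(2^k(c-y_k))+8\chi(2^{k-1}(c-y_{k-1}))$.

Let $\kappa$ be the first $k\ge0$ with $|c-y_k|\ge2^{-k}$. For $1\le k<\kappa$ we have $3\cdot2^{-k}h_k=y_k-y_{k-1}$. Hence $c=\hat p$ if $\kappa=\infty$, and $|c-\hat p|\le|c-y_{\kappa-1}|+6\cdot2^{-\kappa}\le8\cdot2^{-\kappa}$ if $1\le\kappa<\infty$. If $\kappa=0$, then $|c-\hat p|\le6$. In all cases
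\begin{equation}\label{eq:path}
|c-\hat p|\le8\hat D(c),
\end{equation}
which gives the second inequality.

We claim that $\hat D(\hat p)\le C\hat\beta$. Let $\sigma$ be the first $k\ge1$ with $|h_k|=1$. The terms with $k\ge\sigma$ contribute at most $2\cdot2^{-\sigma}\le2\hat\beta$. For $k<\sigma$ we have $\hat p-y_k=3\sum_{j>k}2^{-j}h_j$, so the Cauchy--Schwarz inequality gives $4^k(\hat p-y_k)^2\le C\sum_{j>k}2^{3(k-j)/2}h_j^2$. Multiplying by $2^{-k}$ and summing proves the claim.

Since $\sum_k2^{-k}\chi(2^ky)\le4|y|$, we obtain $\hat D(c)\le2\hat D(\hat p)+8|c-\hat p|\le C\hat\beta+8|c-\hat p|$. It remains to show that $\mathsf E|\hat p-p|\le C\beta$. Let primes refer to an independent copy of $(y_k)$. As $|\hat p|\le3$, \eqref{eq:path} for the copy gives
\[
|\hat p-\hat p'|\le8\hat D'(\hat p)\le16\hat D(\hat p)+16\sum_{k\ge1}2^{-k}\chi(2^k(y_k-y_k')).
\]
The pairs $(y_k,y_{k-1})$ and $(y_k',y_{k-1})$ have the same law. So $\mathsf E\chi(2^k(y_k-y_k'))\le4\mathsf E\chi(2^k(y_k-y_{k-1}))\le36\mathsf Eh_k^2$, and the proof is complete.
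\end{proof}

\begin{prop}\label{prop:chain}
Assume $\HZ$. Then $G$ is bounded, and
\[
\E\sup_{v\in\V}|\tN(f_v)|\le C\Big(1+\E\sup_{v\in\V}N(g_v)\Big),\qquad \E\sup_{v\in\V}N(g_v)\le C\Big(1+\E\sup_{v\in\V}|\tN(f_v)|\Big).
\]
\end{prop}

\begin{proof}
{\bf Step I:} \emph{a random chain.}
Fix $v=(t,\xi)\in\V$. On an auxiliary probability space, with expectation $\Ev$, take independent variables $u_k,\zeta_k$, $k\ge0$. Here $u_k$ has law $\pi_{2^k\xi}$, and $\zeta_k$ has law $\mathcal N(0,4^{-k}Q^{-1})$ on the finite-dimensional space $\Pi_kH$. Put
\[
a_k:=(t-u_k,\ \Pi_k\xi+\zeta_k).
\]
Let $m_k$ be the product of the uniform law on $[-1,1]$ and the law $\mathcal N(0,Q)$ on $\Pi_kH$. It does not depend on $v$. Let $\mathrm{Ent}_k(v)$ be the relative entropy of the law of $a_k$ with respect to $m_k$, and define
\[
\delta_k(a,a'):=4^k\,\E(G_a-G_{a'})^2+\Lambda\big(\chi(2^k(f_a-f_{a'}))\big).
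\]
We claim that
\begin{equation}\label{eq:key}
\sup_{v\in\V}\sum_{k\ge0}2^{-k}\big(\mathrm{Ent}_k(v)+\Ev\delta_k(v,a_k)\big)\le C .
\end{equation}

Separating the noise before and after time $t-u$, and using that $R_t,M_t$ increase, we find
\[
\delta_k((t,\xi),(t-u,\xi))\le d(u,2^k\xi),\qquad\delta_k((t-u,\xi),(t-u,\eta))\le4^k\la Q(\xi-\eta),\xi-\eta\ra .
\]
The entropy of $\pi_\eta$ relative to Lebesgue measure on $[0,1]$ equals $\log(1/Z(\eta))-\int d(u,\eta)\,\pi_\eta(du)$, and it is nonnegative. So both this entropy and $\int d(u,\eta)\,\pi_\eta(du)$ are at most $\log(1/Z(\eta))$.

Let $q_i$ be the eigenvalues of $Q$ and $\xi_i$ the corresponding coordinates of $\xi$. For $k\ge1$, the formula for the relative entropy of Gaussian laws and the preceding bounds give
\begin{align*}
\mathrm{Ent}_k(v)&\le\log\frac2{Z(2^k\xi)}+\sum_{q_i>2^{-k}}\Big(\log(2^kq_i)+\frac{\xi_i^2}{2q_i}\Big),\\
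\Ev\delta_k(v,a_k)&\le2\log\frac1{Z(2^k\xi)}+2\,\#\{i:q_i>2^{-k}\}+2\cdot4^k\sum_{q_i\le2^{-k}}q_i\xi_i^2 .
\end{align*}
The term $k=0$ of \eqref{eq:key} is at most $3\log(2/Z(\xi))+2\|Q\|$. For every $q>0$,
\[
\sum_{k:\,2^{-k}<q}2^{-k}\big(1+\log(2^kq)\big)\le Cq,\qquad\sum_{k:\,2^{-k}\ge q}2^kq\le2 .
\]
Hence the sum in \eqref{eq:key} is at most $3\sum_k2^{-k}\log(2/Z(2^k\xi))+C(\operatorname{tr}Q+\|\xi\|^2)$. Now $\HZ$ proves the claim.

\medskip
{\bf Step II:} \emph{a uniform bound.}
Let $\Theta_k(a,a')\ge0$ be jointly measurable random variables with $\E e^{\Theta_k(a,a')}\le3$ for all $a,a'$. The entropy inequality gives, simultaneously for all $v$,
\[
\Ev\Theta_k(a_k,a_{k-1})\le\mathrm{Ent}_k(v)+\mathrm{Ent}_{k-1}(v)+\log\iint e^{\Theta_k}\,dm_k\,dm_{k-1}.
\]
The last term does not depend on $v$, and its expectation is at most $\log3$. By \eqref{eq:key},
\begin{equation}\label{eq:pac}
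\E\sup_{v\in\V}\sum_{k\ge1}2^{-k}\,\Ev\Theta_k(a_k,a_{k-1})\le C .
\end{equation}

First take $\Theta_k=(|\Delta|-\E\Delta^2)^+$ with $\Delta=2^k(G_a-G_{a'})$. Since $\E\Delta^2\le2\delta_k(v,a)+8\delta_{k-1}(v,a')$, we get $\E\sup_v\sum_k\Ev|G_{a_k}-G_{a_{k-1}}|\le C$. Moreover $G_{a_0}=0$, and $\E\,\Ev|G_v-G_{a_k}|\to0$ by \eqref{eq:key}. Thus $\E\sup_v|G_v|\le C$, and $G$ is bounded.

\medskip
{\bf Step III:} \emph{the jumps.}
Restrict $N$ and $\Lambda$ to $S_0\cap\{\|z\|>1/n\}$, leaving $g_v$ and the chains unchanged. It suffices to prove the two inequalities for these restrictions, with $C$ independent of $n$. Indeed, the restricted $N(g_v)$ increase to $N(g_v)$, and the restricted $\tN(f_v)$ form a martingale in $n$ with limit $\tN(f_v)$. So all the expected suprema increase to their limits. From now on $\Lambda$ is finite.

For $x\in S_0$ apply Lemma \ref{lem:clip} with $y_k=f_{a_k}(x)$ and $c=f_v(x)$. This defines functions $p_v,\beta_v,D_v$ on $S_0$. By \eqref{eq:key}, $\Lambda(D_v)\le C$. Hence
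\begin{equation}\label{eq:L1}
\Lambda(\beta_v)+\Lambda(|f_v-p_v|)\le C .
\end{equation}
If $|h|\le1$, then $e^{\pm h}-1\mp h\le h^2$, so $\E\exp(\pm\tN(h)-\Lambda(h^2))\le1$. We may therefore use \eqref{eq:pac} with $\Theta_k=(|\tN(h)|-\Lambda(h^2))^+$, first for $h=\tau(2^k(f_a-f_{a'})/3)$ and then for its square. Together with \eqref{eq:L1} this gives
\begin{equation}\label{eq:smooth}
\E\sup_v\big(|\tN(p_v)|+N(\beta_v)\big)\le C .
\end{equation}

By \eqref{eq:g}, $g_v$ is obtained from $D_v$ by replacing $y_k$ with $y_k^\circ:=f_{(t-u_k,\Pi_k\xi)}(x)$. Note that $y_0^\circ=y_0$. For $k\ge1$, given $u_k$ and $y_{k-1}$, the difference $y_k-y_k^\circ$ is centered Gaussian. Adding a constant to a centered Gaussian variable cannot decrease the mean of $\chi$. Therefore
\[
\Ev\chi(2^k(y_k-y_k^\circ))\le\Ev\chi(2^k(y_k-y_{k-1}))\le9\,\Ev h_k^2 .
\]
It follows that $D_v\le2g_v+18\beta_v$ and $g_v\le2D_v+18\beta_v$. By Lemma \ref{lem:clip},
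\begin{equation}\label{eq:equiv}
|f_v-p_v|\le C(g_v+\beta_v),\qquad g_v\le C(|f_v-p_v|+\beta_v).
\end{equation}

The first inequality of the proposition follows from \eqref{eq:L1}--\eqref{eq:equiv}, because $|\tN(f_v)|\le|\tN(p_v)|+N(|f_v-p_v|)+\Lambda(|f_v-p_v|)$. For the second, (F2), \eqref{eq:L1} and \eqref{eq:smooth} give
\[
\E\sup_vN(|f_v-p_v|)\le C+4\,\E\sup_v|\tN(f_v)|,
\]
and we conclude by \eqref{eq:equiv} and \eqref{eq:smooth}.
\end{proof}

\paragraph{Rare families.}
The next lemma follows the method of \cite{PP,BMM}.

\begin{lem}\label{lem:cover}
Let $\mathcal G$ be a countable family of nonnegative Borel functions on $S$ with $\sup_{g\in\mathcal G}g(x)<\infty$ for every $x$. Put $\Psi(\gamma):=\sup_{g\in\mathcal G}\sum_{x\in\gamma}g(x)$. Then $\Psi(N\cap S)<\infty$ a.s.\ if and only if $\Psi$ is bounded off a rare family.
\end{lem}

\begin{proof}
The expected number of members of $\mathcal C$ contained in $N$ is $\Lambda^\Gamma(\mathcal C)$. If this is finite, then a.s.\ we can delete finitely many points of $N$ so that no member is left. This proves the ``if'' part.

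Conversely, let $W$ be the union of eight independent copies of $N\cap S$. Then $\Psi(W)<\infty$ a.s. Choose $K$ with $\Pp(\Psi(W)\le K)\ge1/2$, and call a set $w$ \emph{light} if $\Psi(w)\le K$. Call a sequence $F=(x_1,\dots,x_m)$ of distinct points \emph{heavy} if, for some $g\in\mathcal G$,
\[
g(x_1)\ge\dots\ge g(x_m)\qquad\text{and}\qquad\sum_ig(x_i)>2K .
\]
Write $F_j=\{x_1,\dots,x_j\}$. If $w$ is light and $F$ is heavy, then $|F_j\cap w|<j/2$ for some $j\le m$. Otherwise summation by parts would give $\sum_{x\in F_m\cap w}g(x)>K$. Let $j(F,w)$ be the largest such $j$, and call $F_{j(F,w)}\setminus w$ a \emph{$w$-fragment}. Let $\mathcal C(w)$ be the family of $w$-fragments which are minimal for inclusion. Every finite $\gamma$ with $\Psi(\gamma)>2K$ contains a $w$-fragment, so $\Psi$ is bounded off $\mathcal C(w)$.

We claim that any set $y$ has at most $4^n$ subsets $I$ of size $n$ such that $y\setminus I$ is light and $I\in\mathcal C(y\setminus I)$. Fix one such subset $I'=F_j\setminus w'$, where $w'=y\setminus I'$ and $j=j(F,w')$. Then $j<2n$ and $F_j\subset y$. Let $I$ be any such subset and $w=y\setminus I$. For $j<i\le m$,
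\[
|F_i\cap w|\ge|F_i\cap y|-n=|F_i\cap w'|\ge i/2 .
\]
Hence $j(F,w)\le j$, and the $w$-fragment of $F$ is contained in $F_j\setminus w\subset I$. By minimality it equals $I$. Thus $I\subset F_j$, which proves the claim.

The relation ``$I$ is a $w$-fragment'' is analytic, so all the sets above are universally measurable. The multivariate Mecke formula for $W$, whose intensity is $8\Lambda$, gives
\[
\E\big[1_{\{W\text{ light}\}}\Lambda^\Gamma(\mathcal C(W))\big]=\sum_{n\ge1}8^{-n}\,\E\,\#\{I\subset W:|I|=n,\ W\setminus I\text{ light},\ I\in\mathcal C(W\setminus I)\}\le1 .
\]
Therefore $\mathcal C(w)$ is rare for some light $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:M} and \ref{prop:Z}, conditions $\HM$ and $\HZ$ are necessary. Assume them. Then $G$ is bounded by Proposition \ref{prop:chain}. By \eqref{eq:red}, $(P_t)$ is Hunt if and only if $\sup_v|\tN(f_v)|<\infty$ a.s. By (F1) and Proposition \ref{prop:chain}, this is equivalent to $\sup_vN(g_v)<\infty$ a.s. Only finitely many atoms of $N$ lie in $S\setminus S_0$, so the latter means that $\Phi(N\cap S)<\infty$ a.s. By Lemma \ref{lem:cover} this is $\HP$.
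\end{proof}

\section{Consequences, a counterexample and applications}\label{S:appl}

When no compensation is needed, $\Phi$ can be replaced by the solution of the deterministic equation driven by finitely many impulses.

\begin{coro}\label{coro:fv}
Assume that $R_t=0$ for all $t$ and $\sup_{\|\xi\|\le1}\int1\wedge|\la x,\xi\ra|\,M_1(dx)<\infty$. Then $(P_t)$ is Hunt if and only if $\HM$ holds and the functional
\[
\Psi_0(\gamma):=\sup_{t\le1}\Big\|\sum_{(s,z)\in\gamma}T_{t-s}z\Big\|
\]
is bounded off a rare family.
\end{coro}

\begin{proof}
Under $\HM$ we have $\sup_v\Lambda(|f_v|)<\infty$. By (F1) and (F2), $Y$ is bounded if and only if $\sup_vN(|f_v|)<\infty$ a.s. Apply \eqref{eq:red} and Lemma \ref{lem:cover} with $\mathcal G=\{|f_v|:v\in\V\}$, and note that $\Psi_0(\gamma)\le\Psi(\gamma)\le2\max_{\gamma'\subset\gamma}\Psi_0(\gamma')$.
\end{proof}

\subsection{Tail estimates do not decide the problem}

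\begin{thm}\label{thm:nogo}
Let $0<\varepsilon\le1$. There are a Hilbert space $H$, a bounded $C_0$-semigroup $(T_t)$, and two generalized Mehler semigroups with this drift, no Gaussian part and jump measures $M,M'$, such that:
\begin{enumerate}[(i)]
\item $M(B)\le M'(B)\le(1+\varepsilon)M(B)$ for all sets $B=\{z:|\la z,\xi\ra|>1\}$ and $B=\{z:\|T_tz\|>r\}$, where $\xi\in H$, $t\ge0$, $r>0$;
\item the first semigroup is Hunt and the second is not.
\end{enumerate}
\end{thm}

The corresponding functions $d$ satisfy $d'\le2d$, so $Z'\ge Z^2$. Hence the second semigroup satisfies $\HM$ and $\HZ$, and fails only $\HP$.

\begin{proof}
{\bf Step I:} \emph{the parameters.}
For $j\ge0$ let $c_j:=(j+3)^{-1/2}/\log(j+3)\le1$. Let $E_j=\mathbb C^{n_j}$, with real inner product $x\cdot y$ and norm $|x|$, and put
\[
U_j(\theta):=\operatorname{diag}(e^{i\theta},\dots,e^{in_j\theta}),\qquad e_j:=n_j^{-1/2}(1,\dots,1).
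\]
Let $\omega_j$ be uniform on the unit sphere of $E_j$, and let $\sigma_j^a$ be the law of $a\omega_j$. Let $\nu_j$ be the law of $c_jU_j(\theta)e_j$, with $\theta$ uniform on $[0,2\pi]$. Set $\ell_{-1}=1$ and $\ell_j=(n_j\lambda_j)^{-1}$. For each $j$ in turn we choose the following numbers, in this order.
\begin{enumerate}[(a)]
\item $\rho_j$ is so large that, with probability at least $1-2^{-j}$, a Poisson process of rate $\varepsilon\rho_j/2$ meets every subinterval of $[0,1]$ of length $\ell_{j-1}/2$.
\item $r_j:=2\rho_j/\Pp(|\mathcal N(0,1)|>y_j)$, where $y_j:=2^j(2^j\rho_j)^{1/2}$.
\item $n_j$ is so large that
\[
\Pp\big(\sqrt{2n_j}\,|\omega_j\cdot e_j|>y_j\big)\ge\frac{\rho_j}{r_j},\qquad\Pp\Big(\sup_\theta|U_j(\theta)\omega_j\cdot e_j|>2^{-j}\Big)\le\frac{2^{-j}}{\rho_j+r_j}.
\]
This is possible because $\sqrt{2n_j}\,\omega_j\cdot e_j$ is asymptotically standard normal, and the supremum is $O(\sqrt{\log n_j/n_j})$ in probability.
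\item $L_j$ is so large that $\Pp(L_j|\omega_j\cdot e_j|>1)\ge1/2$.
\item $\lambda_j\ge\max\{16/\ell_{j-1},2^j(\rho_j+r_j)\}$ is so large that, with probability at least $1-2^{-j}$, the points in $[0,1]$ of a Poisson process of rate $\rho_j+r_j$ are $20/\lambda_j$-separated.
\end{enumerate}

{\bf Step II:} \emph{the semigroup.}
Let $H$ be the completion of the finitely supported sequences $x=(x_j)$, $x_j\in E_j$, for the Hilbert norm
\[
\|x\|^2:=\sum_j|x_j|^2+\sum_I\alpha_I^2,\qquad\alpha_I:=|I|^{-1/2}\sum_{j\in I}x_j\cdot e_j .
\]
Here $I$ runs over the dyadic intervals of nonnegative integers. On each $E_j$ we have $|x|\le\|x\|\le\sqrt3|x|$.

The projections $\mathsf P_l$ onto $\bigoplus_{j<l}E_j$ are uniformly bounded. Indeed, $\mathsf P_l$ keeps or annihilates $\alpha_I$ unless $I$ contains both $l-1$ and $l$. There is at most one such $I$ of each length $2^m$. Its part below $l$ is a union of dyadic intervals $I_i$ of distinct lengths $2^i<2^m$, given by the binary expansion of $l$. So the new value of $|\alpha_I|$ is at most $\sum_{i<m}2^{(i-m)/2}|\alpha_{I_i}|$, and Young's inequality applies.

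Define $T_t:=e^{-\lambda_jt}U_j(\lambda_jt)$ on $E_j$. For $t>0$ let $l$ be the largest index with $\lambda_lt\le1$, or $l=-1$ if there is none. For $j<l$, the operator $T_t-I$ has Euclidean norm at most $2n_j\lambda_j/\lambda_l\le16^{j+1-l}$ on $E_j$. For $j>l$, the operator $T_t$ has Euclidean norm at most $\exp(-16^{j-l-1})$ on $E_j$. Thus $T_t-\mathsf P_l$ is uniformly bounded, and $(T_t)$ is a bounded $C_0$-semigroup.

\medskip
{\bf Step III:} \emph{the measures.}
Put
\[
M:=\sum_j\big(\rho_j\sigma_j^{2c_j}+r_j\sigma_j^{2^{-j}}+2^{-j}\sigma_j^{L_j}\big),\qquad M^1:=\sum_j\rho_j\nu_j,\qquad M':=M+\tfrac\varepsilon2M^1 .
\]
The terms $2^{-j}\sigma_j^{L_j}$ have finite total mass. For the other terms, the sums $\sum T_{t-s}z$ over the Poisson atoms converge absolutely in $L^1$, because $\sum_j(\rho_j+r_j)/\lambda_j<\infty$. Their norms are $O(\sum_j(\rho_j+r_j)(t\wedge\lambda_j^{-1}))$ in mean. So all three measures define Mehler processes.

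For (i) it suffices to prove $\rho_j\nu_j(B)\le2M(B\cap E_j)$. If $B=\{\|T_tz\|>r\}$, then $\nu_j(B)\le\sigma_j^{2c_j}(B)$, since $\sqrt3<2$. Otherwise $B\cap E_j=\{|z\cdot\eta|>1\}$ for some $\eta\in E_j$. If $|\eta|\le1$, then $\nu_j(B)=0$. Let $|\eta|>1$ and $b:=|\eta|^2/(2n_j)$. Chebyshev's inequality gives $\nu_j(B)\le b$. If $\rho_jb\le2^{-j}$, then $\rho_j\nu_j(B)\le2\cdot2^{-j}\sigma_j^{L_j}(B)$ by (d). If $\rho_jb>2^{-j}$, then $r_j\sigma_j^{2^{-j}}(B)\ge\rho_j$ by (c).

\medskip
{\bf Step IV:} \emph{the process of $M$ is bounded.}
Discard the terms $2^{-j}\sigma_j^{L_j}$, and the jumps $z\in E_j$ with $\sup_\theta|U_j(\theta)z\cdot e_j|>2^{-j}|z|$. By (c), the discarded measure is finite. The remaining jumps in $E_j$ satisfy $|z|\le b_j:=2c_j+2^{-j}$. By (e) and the Borel--Cantelli lemma, for all large $j$ the component $X_j$ satisfies $|X_j|\le2b_j$ and $|X_j\cdot e_j|\le2^{1-j}b_j$ on $[0,1]$. Since $\sum b_j^2<\infty$ and $\|x\|\le(\sum|x_j|^2)^{1/2}+\sqrt2\sum|x_j\cdot e_j|$, the process is bounded.

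\medskip
{\bf Step V:} \emph{the process $X^1$ of $\frac\varepsilon2M^1$ is not bounded.}
Almost surely the events in (a) and (e) occur for its jumps in $E_j$ for all $j\ge j_0$, where $j_0$ is random. Let $J_{j-1}\subset[0,1]$ be an interval of length $\ell_{j-1}$. Its left half contains the time $s$ of a jump $z\in E_j$. At some time $t_j\le s+2\pi/\lambda_j$ this jump has been rotated to the direction $e_j$. The interval $J_j:=[t_j,t_j+\ell_j]$ lies in $[s,s+8/\lambda_j]\subset J_{j-1}$. For $t\in J_j$,
\[
T_{t-s}z\cdot e_j\ge e^{-2\pi-1}c_j\cos1\ge e^{-8}c_j,
\]
while the other jumps in $E_j$ contribute at most $2e^{-20}c_j$ in absolute value. So $X_j^1\cdot e_j\ge e^{-9}c_j$ on $J_j$. The intervals are nested. Hence on $J_m$,
\[
\|X^1\|^2\ge e^{-18}\sum_{I\subset[j_0,m]}|I|^{-1}\Big(\sum_{j\in I}c_j\Big)^2 .
\]
The intervals $I\subset[2^k,2^{k+1})$ contribute at least a constant times $k2^kc_{2^k}^2\asymp1/k$. So the right side tends to infinity with $m$. The process of $M'$ is the sum of a bounded process and $X^1$, and (ii) follows from Theorem \ref{thm:bounded}.
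\end{proof}

\subsection{Application to stochastic heat equations}

The first example shows how a rare family is found in practice. It concerns the heat equation on $(0,\pi)$ driven by $\sum_n\beta_nN_n(t)e_n$, where $(e_n)$ is the Dirichlet eigenbasis and the $N_n$ are independent Poisson processes of rate one. By \cite{Br}, a c\`adl\`ag solution can exist only if $\beta_n\to0$.

\begin{coro}
Let $T_te_n=e^{-n^2t}e_n$, $R_t=0$ and $M=\sum_n\delta_{\beta_ne_n}$, where $\beta_n\downarrow0$. Then $(P_t)$ is Hunt if and only if
\[
\sum_{n\ge2}\frac{\beta_n^2}{n\log n}<\infty .
\]
\end{coro}

\begin{proof}
Since $\int\|x\|\,dM_1\le\sum\beta_nn^{-2}<\infty$, Corollary \ref{coro:fv} applies. For any $q>1$ and $m_j:=2^{q^j}$, the series converges if and only if $\sum_j\beta^2_{\lceil m_j\rceil}<\infty$.

Assume convergence. Take $q=6/5$ and $\ell_j:=m_{j+1}^{-3/2}$. Let $\mathcal C$ consist of the sets of five jumps which, for some $j$, have indices $n<m_{j+1}$ and lie in a time interval of length $\ell_j$. Then $\Lambda^\Gamma(\mathcal C)\le C\sum_jm_{j+1}^5\ell_j^4<\infty$. Suppose that $\gamma$ contains no member of $\mathcal C$. Its jumps with $m_j\le n<m_{j+1}$ contribute a vector of norm at most $4\beta_{\lceil m_j\rceil}\sum_{i\ge0}e^{-im_j^2\ell_j}\le7\beta_{\lceil m_j\rceil}$, because $m_j^2\ell_j\ge1$. These vectors are orthogonal, and the number of jumps with $n=1$ is bounded. So $\Psi_0$ is bounded off $\mathcal C$.

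Assume divergence, and take $q=3$. By the Borel--Cantelli lemma, for all $j\ge j_0$ every subinterval of $[0,1]$ of length $m_{j-1}^{-2}/2$ contains a jump with $m_j/2<n\le m_j$. We can therefore choose times $s_j$ of such jumps so that the intervals $[s_j,s_j+m_j^{-2}]$ are nested. On the $k$-th interval, the uncompensated solution satisfies $\|X\|^2\ge e^{-2}\sum_{j_0\le j\le k}\beta_{m_j}^2$. So it is not bounded.
\end{proof}

Finally we return to the equation considered in \cite{BCR}. Let $H=L^2(D)$ for a bounded domain $D\subset\mathbb R^d$, and let $A$ be the Dirichlet Laplacian, with eigenbasis $Ae_k=-\lambda_ke_k$. Let the noise have the characteristic exponent
\[
\lambda(\xi)=\|\Sigma_1\xi\|^2+\|\Sigma_2\xi\|^\alpha,
\]
where $0<\alpha<2$ and $\Sigma_1,\Sigma_2$ are bounded and self-adjoint.

\begin{coro}
There is a Hunt generalized Mehler semigroup with $\hat\mu_t(\xi)=\exp(-\int_0^t\lambda(T_s\xi)\,ds)$ if and only if $\sum_k\|\Sigma_1e_k\|^2/\lambda_k<\infty$ and $\Sigma_2$ is Hilbert--Schmidt.
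\end{coro}

For $\|\Sigma_2e_k\|\asymp k^{\gamma_2}$ the exact condition is thus $\gamma_2<-1/2$, while \cite{BCR} assumes $\gamma_2<-1/\alpha$.

\begin{proof}
The first condition says that $R_t=2\int_0^tT_s\Sigma_1^2T_s\,ds$ has finite trace, so it is necessary. Under it, the Gaussian part alone has $d(u,\eta)\le3\|\Sigma_1\|^2u\|\eta\|^2$ by the spectral theorem. Hence $Z(r\xi)\ge c/r^2$ for $r\ge1$ and $\|\xi\|\le 1$, and this part is Hunt by Theorem \ref{thm:main}. If $\Sigma_2$ is Hilbert--Schmidt, the stable part of the noise takes values in $H$, and its convolution is c\`adl\`ag by \cite{Ko}. The sum of the two parts is bounded, which proves sufficiency.

Conversely, let $\mathbf g$ be a standard cylindrical Gaussian vector. By $\HM$ and contractivity,
\[
c_\alpha\int_0^t\E\|T_s\Sigma_2\mathbf g\|^\alpha ds=M_t(\|x\|>1)\le tM(\|z\|>1)
\]
with a constant $c_\alpha>0$. Divide by $t$ and let $t\downarrow0$. Monotone convergence gives $\E\|\Sigma_2\mathbf g\|^\alpha<\infty$, so $\Sigma_2$ is Hilbert--Schmidt.
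\end{proof}

\end{document}
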